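# Hulls are homotopy universal: a short proof of Manetti's theorems on extended deformation functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manetti proved that extended deformation functors with finite-dimensional tangent space are anti-equivalent to finite complete quasismooth dg algebras up to homotopy. We give a short, self-contained proof. The representing algebra is a Schlessinger hull, obtained by maximizing a dimension. One application of its lifting property shows that it is free as a graded algebra, and a second shows that it represents the functor up to homotopy. We use no obstruction theory, inverse function theorem or model category. The second lifting argument also gives a short proof of Manetti's inverse function theorem, in its full form for predeformation functors.

## 1. The theorems

We use the definitions of [M1], and quote its results by their arXiv numbering.

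Let $\mathbb K$ be a field of characteristic $0$. An *algebra* is a $\mathbb Z$-graded, graded-commutative, associative dg $\mathbb K$-algebra, not required to have a unit. Differentials have degree $1$, and subalgebras are dg subalgebras. We say *graded algebra* when differentials are ignored. A complex is regarded as an algebra with zero product. Let $\mathcal N$ be the category of nilpotent algebras and $\mathcal C$ the full subcategory of finite-dimensional ones.

A surjection $A\to B$ with kernel $I$ is a *small extension* if $AI=0$. It is an *acyclic* small extension if, in addition, $I$ is acyclic. Every surjection in $\mathcal N$ is a finite composite of small extensions. We call a surjection *trivial* if it is a finite composite of acyclic small extensions. The following criterion is immediate.

**(T)** A surjection $A\to B$ is trivial if its kernel has a finite filtration $J_1\supset J_2\supset\dots\supset 0$ by acyclic subcomplexes with $AJ_k\subset J_{k+1}$.

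**Deformation functors.** A *predeformation functor* is a functor $F:\mathcal C\to\mathbf{Set}$ such that $F(0)$ is a point and:

- **(D1)** the map $F(A\times_CB)\to F(A)\times_{F(C)}F(B)$ is surjective whenever $A\to C$ is surjective;
- **(D2)** this map is bijective if, in addition, $C$ is an acyclic complex;
- **(D3)** $F$ sends acyclic small extensions to surjections.

It is a *deformation functor* if the surjections in (D3) are bijections. We write $fa$ for $F(f)(a)$, and $0\in F(A)$ for the image of $F(0)$.

By (D2), $F$ preserves finite products, so $F(I)$ is a vector space for each complex $I\in\mathcal C$. The *tangent space* of a deformation functor is $T=\bigoplus_iF(\mathbb K[i])$, and $F$ is *finite* if $\dim T<\infty$.

**Quasismooth algebras.** For a graded vector space $V$ of any dimension, put $\Lambda_nV=\bigoplus_{k=1}^n\operatorname{Sym}^kV$. This is the free graded algebra on $V$ in which all products of $n+1$ elements vanish.

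A complete *quasismooth algebra* is a limit $R=\varprojlim R_n$, where the $R_n=\Lambda_nV$ carry compatible differentials. (Manetti writes $R/R^{n+1}$ for $R_n$.) Morphisms $S\to R$ are compatible families of morphisms $S_n\to R_n$. We call $R$ *minimal* if the complex $R_1$ has zero differential, and *finite* if $\dim H^*(R_1)<\infty$.

For $A\in\mathcal N$, put $h_R(A)=\operatorname{Hom}(R_n,A)$ for any $n$ with $A^{n+1}=0$. Let $\Omega=\mathbb K[t,dt]$ and $A[t,dt]=A\otimes\Omega$. Write $e_0,e_1$ for evaluation at $t=0,1$, and $\iota$ for the inclusion of constants.

Let $[R,A]$ be the quotient of $h_R(A)$ by the equivalence relation generated by $e_0\gamma\sim e_1\gamma$ for $\gamma\in h_R(A[t,dt])$. Two morphisms $S\to R$ are *prohomotopic* if they agree in $[S,R_n]$ for every $n$. This relation is compatible with composition.

**Theorem A** ([M1, Theorem 4.5]).

1. *Every finite deformation functor is isomorphic to $[R,-]$ for a minimal quasismooth algebra $R$, with $R_1$ dual to the tangent space.*
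2. *The assignment $R\mapsto[R,-]$ is an anti-equivalence from the category of finite quasismooth algebras, with morphisms up to prohomotopy, to the category of finite deformation functors.*

**Theorem B** ([M1, Theorem 3.1 and Corollary 3.3]). *A morphism of predeformation functors is an isomorphism if and only if it is bijective on every complex in $\mathcal C$. A morphism of deformation functors is an isomorphism if and only if it is bijective on tangent spaces.*

## 2. Previous proofs, and what is new

Manetti proves Theorem A(1) by starting with a free graded algebra and constructing its differential order by order. His argument needs:

- obstruction maps, and their dependence on the differential [M1, Lemma 3.10];
- a second obstruction, to the equation $d^2=0$, and a vanishing theorem for it [M1, Lemma 3.11 and Proposition 3.12];
- the fact that $[R,-]$ is a deformation functor, whose proof is referred to the five-step proof of [M1, Theorem 2.8];
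- Theorem B, whose seven-step proof obtains injectivity from a nested induction on stabilizers.

Later accounts of the inverse function theorem also proceed through obstruction theory [M2, §V.8], [P2, §1.4].

There are representability theorems without a finiteness hypothesis, but they start from more data. Pridham [P1] and Lurie [L] treat functors with values in spaces. Guan, Lazarev, Sheng and Tang [GLST] treat set-valued functors defined on all pro-Artinian algebras, using Hinich's model structure [H] and abstract Brown representability. See [P2] for a comparison of these settings.

The theorems above are Manetti's. What is new, to my knowledge, is the following way of proving them.

1. We construct a hull in Schlessinger's sense [S] directly among dg algebras, so $d^2=0$ holds from the start. Its $n$-th stage is simply a "tight pair" of maximal dimension.
2. The hull is automatically free as a graded algebra.
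3. A smooth morphism is automatically injective up to homotopy. This finishes Theorem A(1) and replaces the stabilizer argument in Theorem B.

Our proof of Theorem A(1), in §§3–4, uses none of the four ingredients listed above. Section 5 deduces A(2), and §6 proves Theorem B. No result from the references is assumed.

Several tools are borrowed. Tight pairs adapt Grothendieck's minimal pairs [G]. Lemma 1 is an analogue of the cylinder argument in Brown representability [B1]. The finite path algebras and the smoothness half of §6 are Manetti's. Section 5 is standard homotopical algebra, partly following [M1] and using the path factorization of [B2].

## 3. Smooth morphisms and paths

Write $\Omega=\mathbb K\oplus\bigoplus_{j\ge1}\Omega_j$, where $\Omega_j=\langle t^j,t^{j-1}dt\rangle$. Each $\Omega_j$ is acyclic because the characteristic is $0$. For $A\in\mathcal C$ and $m\ge1$, put
$$P_mA=A\oplus\bigoplus_{j\ge1}A^{\lceil j/m\rceil}\otimes\Omega_j .$$
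These are finite-dimensional subalgebras with increasing union $A[t,dt]$. The kernel of $e_0:P_mA\to A$ is filtered by the acyclic complexes
$$J_k=P_mA\cap\ker e_0\cap A^k[t,dt]=\bigoplus_{j\ge1}A^{\max(k,\lceil j/m\rceil)}\otimes\Omega_j, \tag{1}$$
and $P_mA\cdot J_k\subset J_{k+1}$. By (T), $e_0$ is a trivial surjection.

If $F$ is a deformation functor, then $F(e_0)$ is therefore bijective, with inverse $F(\iota)$. Since $e_1\iota=\mathrm{id}$, we get
$$e_0\gamma=e_1\gamma\qquad\text{for all }\gamma\in F(P_mA). \tag{2}$$
When $\dim R_1<\infty$, every morphism $R\to A[t,dt]$ lands in some $P_mA$. Hence:

**(H)** If $\dim R_1<\infty$, every natural transformation from $h_R$ to a deformation functor factors uniquely through $[R,-]$.

Following Schlessinger, call a natural transformation $\theta:E\to F$ *smooth* if
$$E(A)\longrightarrow E(B)\times_{F(B)}F(A)$$
is surjective for every surjection $A\to B$ in $\mathcal C$. (This differs from the use of the word in [M1, Definition 2.12].)

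**Lemma 1.** *Let $\theta:E\to F$ be a smooth transformation of functors $\mathcal C\to\mathbf{Set}$ that preserve finite products, including the empty product. Then $\theta$ is surjective. If $x,y\in E(A)$ and $\theta x=\theta y=a$, there is $\gamma\in E(P_1A)$ with*
$$e_0\gamma=x,\qquad e_1\gamma=y,\qquad\theta\gamma=\iota a .$$

*Proof.* For the first claim, apply smoothness to $A\to0$. For the second, note that $(e_0,e_1):P_1A\to A\times A$ is surjective, since $P_1A\supset A+At$. Apply smoothness to this surjection and to the elements $(x,y)\in E(A\times A)$ and $\iota a\in F(P_1A)$. Both have image $(a,a)$ in $F(A\times A)$. ∎

## 4. Proof of Theorem A(1)

Let $F$ be a deformation functor with $r=\dim T<\infty$. A *pair* $(A,a)$ consists of $A\in\mathcal C$ and $a\in F(A)$. A morphism $(A,a)\to(B,b)$ is a morphism $f:A\to B$ with $fa=b$.

Call $(A,a)$ *tight* if $a$ does not come from a proper subalgebra of $A$. Equivalently, every morphism of pairs into $(A,a)$ is surjective.

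### Step 1. Tight pairs

**(a)** *Every pair $(A,a)$ receives an injective morphism from a tight pair.*

Take a subalgebra of least dimension from which $a$ comes.

**(b)** *If $(A,a)$ is tight and $(A,a)\to(B,b)$ is surjective, then $(B,b)$ is tight.*

If $b$ came from $B'\subsetneq B$, then by (D1) $a$ would come from $A\times_BB'\subsetneq A$.

**(c)** *If $(A,a)$ is tight, then $V=A/A^2$ has zero differential and $\dim V\le r$.*

Let $v\in F(V)$ be the image of $a$. The pair $(V,v)$ is tight by (b). The complex $V$ is a product of lines $\mathbb K[i]$ and an acyclic complex $W$. Since $F$ preserves products and $F(W)=F(0)$ is a point, tightness forces $W=0$.

Thus $v$ is a list of homogeneous vectors of $T$, one for each line. A linear dependence among them would give a nonzero linear map $\lambda:V\to\mathbb K[i]$ with $\lambda v=0$. By (D1), $v$ would then come from $\ker\lambda\subsetneq V$. So the vectors are independent, which proves (c).

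By (c), a tight pair with $A^{n+1}=0$ has $\dim A\le r+r^2+\dots+r^n$. The pair $(0,0)$ is tight. For each $n\geq 1$ we may therefore make the following choice:

> **Let $(R_n,\xi_n)$ have maximal dimension among tight pairs $(A,a)$ with $A^{n+1}=0$.**

### Step 2. The lifting property

*Let $(A,a)\to(B,b)$ be a surjective morphism of pairs with $A^{n+1}=0$. Then every morphism $(R_n,\xi_n)\to(B,b)$ lifts to $(A,a)$.*

By (D1), some $c\in F(A\times_BR_n)$ maps to both $a$ and $\xi_n$. By (a), it comes from a tight pair $(D,c')$ with $D\subset A\times_BR_n$. In particular $D^{n+1}=0$. The projection $D\to R_n$ is surjective because $(R_n,\xi_n)$ is tight, so it is bijective by maximality. Its inverse, followed by $D\to A$, is the required lift.

### Step 3. The tower

Apply Step 2, at level $n+1$, to $(R_n,\xi_n)\to(0,0)$. This gives a morphism $(R_{n+1},\xi_{n+1})\to(R_n,\xi_n)$, which is surjective by tightness. It induces a surjection
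$$R_{n+1}/(R_{n+1})^{n+1}\longrightarrow R_n .$$
The source, with the image of $\xi_{n+1}$, is tight by (b). By maximality this map is an isomorphism.

Consequently $R_n/R_n^2=R_1$ for all $n$. Put $V=R_1$, which has zero differential by (c). Choose successively compatible graded linear sections $V\to R_n$. They extend to compatible morphisms of graded algebras
$$p_n:\Lambda_nV\longrightarrow R_n .$$
These are isomorphisms modulo squares, and hence surjective by nilpotence.

### Step 4. Each $p_n$ is an isomorphism

For a graded algebra $B$, let $B[\varepsilon]=B\oplus\varepsilon B$, where $\varepsilon$ is a graded-commuting variable of degree $-1$. Give it the differential $\partial(x+\varepsilon y)=y$.

The kernel of $p_n[\varepsilon]:(\Lambda_nV)[\varepsilon]\to R_n[\varepsilon]$ is filtered by the acyclic complexes $(\ker p_n\cap(\Lambda_nV)^k)[\varepsilon]$. So $p_n[\varepsilon]$ is a trivial surjection by (T).

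By the Leibniz rule and $d^2=0$, the map
$$\varphi:(R_n,d)\longrightarrow(R_n[\varepsilon],\partial),\qquad x\longmapsto x+\varepsilon\,dx,$$
is a morphism of dg algebras. By (D3), $\varphi\xi_n$ lifts to $F((\Lambda_nV)[\varepsilon])$. Step 2 therefore lifts $\varphi$ to a morphism $R_n\to(\Lambda_nV)[\varepsilon]$.

Setting $\varepsilon=0$ gives a morphism of graded algebras $s:R_n\to\Lambda_nV$ with $p_ns=\mathrm{id}$. Like $p_n$, the map $s$ is an isomorphism modulo squares, so it is surjective. Hence $p_n$ is bijective.

### Step 5. Conclusion

By Steps 3 and 4, $R=\varprojlim R_n$ is a minimal quasismooth algebra. The transformation
$$h_R\longrightarrow F,\qquad(f:R_n\to A)\longmapsto f\xi_n,$$
is smooth by Step 2. It factors through $[R,-]$ by (H). By Lemma 1 it is surjective, and any two morphisms with the same image are homotopic. Therefore $[R,-]\cong F$.

Finally, a morphism $R\to\mathbb K[i]\otimes\Omega$ factors through $V$. It thus takes values in cocycles, on which $e_0=e_1$. Hence $F(\mathbb K[i])=\operatorname{Hom}(V,\mathbb K[i])$, and $V$ is dual to $T$. ∎

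## 5. Proof of Theorem A(2)

It remains to show that $[R,-]$ is always a deformation functor and to identify the morphisms. In this section $R$ is any quasismooth algebra, and we evaluate $h_R$ and $[R,-]$ on all of $\mathcal N$.

**Lemma 2.** *Let $p:A\to B$ be a surjection in $\mathcal N$.*

1. *If $p$ is trivial, then $h_R(A)\to h_R(B)$ is surjective.*
2. *If $f\in h_R(A)$ and $pf\sim g$, then $g=pf'$ for some $f'\sim f$.*
3. *If $p$ is trivial, then $[R,A]\to[R,B]$ is bijective.*

*Proof.* Each assertion is stable under composition. So assume that $p$ is a small extension with kernel $I$, and that $I$ is acyclic in parts 1 and 3.

(1) Take $n$ with $A^{n+1}=0$. Lift the given morphism $R_n\to B$ to a morphism of graded algebras $g:R_n\to A$. The map $\delta=dg-gd$ takes values in $I$, vanishes on $R_n^2$ because $AI=0$, and satisfies $d\delta+\delta d=0$. It is thus a cocycle in the acyclic complex $\operatorname{Hom}^*(R_1,I)$. Write $\delta=du-ud$ with $u:R_1\to I$ of degree $0$. Then $g-u$ is a lift which is multiplicative and commutes with $d$.

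(2) The map $(e_0,p):A[t,dt]\to A\times_BB[t,dt]$ is a small extension with acyclic kernel $I\otimes\ker e_0$. By part 1, a homotopy starting at $pf$ lifts to one starting at $f$. The same holds with $e_1$ in place of $e_0$, so chains of homotopies lift as well.

(3) Surjectivity follows from part 1. Suppose $pf\sim pg$. By part 2 we may assume $pf=pg$. The map
$$A[t,dt]\longrightarrow(A\times A)\times_{B\times B}B[t,dt]$$
is a small extension with acyclic kernel $I\otimes(\ker e_0\cap\ker e_1)$. By part 1, $(f,g,\iota pf)$ lifts to a homotopy from $f$ to $g$. ∎

**Lemma 3.** *The functor $[R,-]$ is a deformation functor, and its tangent space is the graded dual of $H^*(R_1)$.*

*Proof.* Since $h_R$ preserves fibre products, Lemma 2(2) gives (D1). Lemma 2(3) gives (D3) with bijections. Also, $[R,-]$ preserves finite products, because homotopies can be applied to one component at a time.

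For (D2), put $D=A\times_CB$ and $E=A\times B$. We must show that $[R,D]\to[R,E]$ is injective. Here $D$ is the kernel of the difference map from $E$ onto the acyclic complex $C$. So $E^2\subset D$, and $D\to E$ is a quasi-isomorphism. Factor this inclusion as
$$D\xrightarrow{\ \iota\ }Q\xrightarrow{\ e_1\ }E,\qquad Q=\{\gamma\in E[t,dt]:e_0\gamma\in D\}=D\oplus(E\otimes\ker e_0).$$
The map $\iota$ is a quasi-isomorphism with left inverse $e_0$. Hence the surjection $e_1$ has acyclic kernel $J_1$. Put $J_k=E^k\otimes\ker(e_1:\Omega\to\mathbb K)$ for $k\ge2$. These complexes are acyclic and lie in $J_1$, so $e_1:Q\to E$ is trivial by (T). Thus both $\iota$ and $e_1$ induce injections on $[R,-]$.

For the tangent space, write $R_1=H\times W$, with $H$ of zero differential and $W$ acyclic. By Lemma 2(3), $[R,W]$ is a point. So every morphism $R\to R_1\to\mathbb K[i]$ is homotopic to one that vanishes on $W$. Homotopic morphisms agree on $H$, since $e_0=e_1$ on cocycles of $\mathbb K[i]\otimes\Omega$. Hence $[R,\mathbb K[i]]=\operatorname{Hom}(H,\mathbb K[i])$. ∎

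Let $\operatorname{Mor}(S,R)$ be the set of prohomotopy classes of morphisms $S\to R$. Then
$$\operatorname{Mor}(S,R)=\varprojlim_n\,[S,R_n]. \tag{3}$$
The map from left to right is injective by definition. It is surjective because Lemma 2(2) lets us choose compatible representatives successively.

The next lemma is needed only because a finite $R$ may have infinitely many generators.

**Lemma 4.** *Every quasismooth algebra $R$ is prohomotopy equivalent to a minimal one $M$ with $M_1=H^*(R_1)$.*

*Proof.* Let $d_1$ be the differential of $R_1$. Decompose the space of generators as $H\oplus U\oplus d_1U$, with $d_1H=0$ and $d_1$ injective on $U$.

The substitution that fixes $H$ and $U$ and sends $d_1u$ to $du$ is the identity modulo squares. It is therefore an automorphism of each graded algebra $R_n$. So the quotient $M_n$ of $R_n$ by the dg ideal generated by $U$ and $dU$ is $\Lambda_nH$. Thus $M=\varprojlim M_n$ is minimal and quasismooth.

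Filter the kernel of $R_n\to M_n$ by its intersections with the powers $R_n^k$. The successive quotients are the kernels of the surjections $\operatorname{Sym}^kR_1\to\operatorname{Sym}^kH$. They are acyclic: in characteristic $0$, $\operatorname{Sym}^k$ is a natural direct summand of the $k$-th tensor power, so it preserves quasi-isomorphisms.

By (T), each $R_n\to M_n$ is trivial. By Lemma 2(3) and equation (3), $\operatorname{Mor}(S,R)\to\operatorname{Mor}(S,M)$ is bijective for every $S$. Yoneda's lemma finishes the proof. ∎

*Proof of Theorem A(2).* Every morphism $R\to A$ factors through some $R_n$. So prohomotopic morphisms $S\to R$ induce the same transformation $[R,-]\to[S,-]$. Together with Lemma 3, this shows that $R\mapsto[R,-]$ is a contravariant functor between the stated categories. It is essentially surjective by Theorem A(1).

To prove full faithfulness, we may assume by Lemma 4 that all $R_n$ lie in $\mathcal C$. Then, for natural transformations of functors on $\mathcal C$,
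$$\operatorname{Nat}([R,-],[S,-])=\operatorname{Nat}(h_R,[S,-])=\varprojlim_n\,[S,R_n]=\operatorname{Mor}(S,R).$$
The first equality is (H). The second is Yoneda's lemma for $h_R=\varinjlim\operatorname{Hom}(R_n,-)$. The third is equation (3). ∎

## 6. Proof of Theorem B

This section depends only on §3 and needs no finiteness hypothesis. The "only if" statements are clear. Let $\theta:F\to G$ be a morphism of predeformation functors that is bijective on complexes.

**The morphism $\theta$ is smooth.** It suffices to treat a small extension $p:A\to B$ with kernel $I$. Let $b\in F(B)$ and $a'\in G(A)$ satisfy $\theta b=pa'$. We need a lift of $b$ that maps to $a'$.

Suppose first that $b$ has some lift $a\in F(A)$. Addition $A\times I\to A$ is a morphism of algebras, and $(x,u)\mapsto(x,x+u)$ is an isomorphism $A\times I\cong A\times_BA$. By (D1) for $G$, we have $a'=\theta a+u'$ for some $u'\in G(I)$. Write $u'=\theta u$. Then $a+u$ lifts $b$ and maps to $a'$.

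To see that $b$ does lift, form the cone $\widetilde A=A\times I[1]$. It has the componentwise product and the differential
$$d(x,\sigma u)=(dx+u,\,-\sigma\,du),$$
where $\sigma u$ denotes $u$ shifted down one degree. Then $\widetilde A\to B$ is an acyclic small extension, and $A$ is the kernel of the projection $q:\widetilde A\to I[1]$.

By (D3) and the case already treated, $b$ lifts to some $c\in F(\widetilde A)$ such that $\theta c$ is the image of $a'$. Then $\theta(qc)=0$, so $qc=0$. By (D1), $c$ comes from $F(A)$, as required.

**The morphism $\theta$ is bijective.** It is surjective by Lemma 1. Suppose $x,y\in F(A)$ satisfy $\theta x=\theta y=a$. Lemma 1 gives $\gamma\in F(P_1A)$ with endpoints $x,y$ and with $\theta\gamma=\iota a$. If $F$ is a deformation functor, equation (2) already gives $x=y$.

In general, use the filtration (1) with $m=1$ and put $Q_k=A\oplus J_k$. These subalgebras decrease from $Q_1=P_1A$ to $A$, and $Q_k^2\subset Q_{k+1}$. Each quotient $W_k=Q_k/Q_{k+1}=J_k/J_{k+1}$ is an acyclic complex.

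By (D2), $F(Q_{k+1})$ is exactly the subset of $F(Q_k)$ that maps to $0\in F(W_k)$. The same holds for $G$.

Suppose $\gamma\in F(Q_k)$. Since $\theta\gamma$ lies in $G(A)\subset G(Q_{k+1})$, its image in $G(W_k)$ is $0$. As $\theta$ is injective on $W_k$, the image of $\gamma$ in $F(W_k)$ is also $0$. Hence $\gamma\in F(Q_{k+1})$. By induction, $\gamma=\iota z$ for some $z\in F(A)$, and so $x=z=y$. This proves the first assertion of Theorem B.

Finally, every complex in $\mathcal C$ is a finite product of lines $\mathbb K[i]$ and an acyclic complex. Deformation functors preserve such products and send acyclic complexes to a point. So a morphism of deformation functors that is bijective on tangent spaces is bijective on all complexes, and the second assertion follows from the first. ∎
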